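\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bB}{\mathbf B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rra}{\rightrightarrows}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Proper $n$-groupoids and compact $n$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
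We classify proper Lie $n$-groupoids up to Morita equivalence. They correspond one-to-one to pairs consisting of a proper Lie groupoid $G$ and a fibration of topological spaces over $BG$, subject to explicit conditions on the homotopy groups of the fibre. We then extend the Cartan--Iwasawa--Malcev theorem to higher groups: a Lie $n$-group of finite type has a unique maximal compact Lie $n$-group, with the same homotopy type and the same principal bundles over all proper higher groupoids. Finally we determine which connected compact Lie $n$-groups have a finite-dimensional strict model.
\end{abstract}

\noindent KEY WORDS \quad higher groupoids, stacks, Morita equivalence, maximal compact subgroups, classifying spaces

\tableofcontents

\section{Introduction}

Higher Lie groups entered differential geometry through examples. The string group has a strict infinite-dimensional model \cite{BCSS}, a simplicial model \cite{Hen}, and a finite-dimensional stacky model \cite{SP}. Higher members of the Whitehead tower of the spin group appear in \cite{FSS}. Zhu \cite{Zhu} put the simplicial and stacky points of view together. She developed hypercovers and Morita equivalence of Lie $n$-groupoids, and proved that Lie $2$-groupoids correspond to stacky Lie groupoids. Since then the passage between infinitesimal and global objects has advanced considerably: see \cite{RW} for the integration of $L_\infty$-algebras and \cite{CdH} for differentiation.

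In classical Lie theory that passage is followed by a structure theory. A Lie group with finitely many components retracts onto a maximal compact subgroup, and compact groups are classified by discrete data. This paper develops the corresponding theory for higher groups and groupoids.

Recall that a \emph{Lie $n$-groupoid} is a simplicial manifold $X$ whose horn maps $X_m\to\hom(\Lambda[m,j],X)$ are surjective submersions for all $m\geq1$ and diffeomorphisms for $m>n$. It is a \emph{Lie $n$-group} if $X_0$ is a point. Our manifolds are finite-dimensional, Hausdorff and second countable, and $n$ is finite. We write $[X]$ for the stack presented by $X$, and $BX$ for the classifying space, that is, the fat realization of $X$.

Zhu's theorem attaches to a Lie $2$-groupoid its groupoid of arrows and bigons. In the same way a Lie $n$-groupoid $X$ has a Lie $(n-1)$-groupoid of arrows $\Omega X$, with
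\[
(\Omega X)_m=\{x\in X_{m+1}\mid d_{m+1}x\text{ is a degeneracy of a vertex}\}.
\]
Write $X_1/{\sim}$ for the space of arrows modulo bigons, with the quotient topology.

\begin{defi}\label{def:proper}
Every Lie $0$-groupoid is \emph{proper}. For $n\ge1$, a Lie $n$-groupoid $X$ is \emph{proper} if $\Omega X$ is proper and $X_1/{\sim}\to X_0\times X_0$ is a proper map. A proper Lie $n$-group is called \emph{compact}.
\end{defi}

For $n=1$ this is the usual notion. The string $2$-group is compact, although the manifolds presenting it need not be. We consider three questions.
\begin{itemize}
\item What are all the proper Lie $n$-groupoids, and all the morphisms between them?
\item How far is a general Lie $n$-group from a compact one?
\item Which compact Lie $n$-groups can be made strict without leaving finite dimensions?
\end{itemize}

If $X$ is proper, the $1$-truncation of $[X]$ is presented by a proper Lie groupoid $G$ (Proposition \ref{prop:structure}). We then say that $X$ lies \emph{over} $G$, and we obtain a map $BX\to BG$. Call a space $F$ \emph{$n$-admissible} if it is simply connected, its homotopy groups are finitely generated, and
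\[
\pi_2F\text{ is finite},\qquad \pi_{n+1}F\text{ is torsion-free},\qquad \pi_kF=0\ \text{ for }k>n+1 .
\]
The answer to the first question is that everything above the $1$-truncation is homotopy theory.

\begin{thm}\label{thm:A}
Let $G$ be a proper Lie groupoid and let $n\geq1$.
\begin{enumerate}
\item The assignment $X\mapsto(BX\to BG)$ is a bijection from proper Lie $n$-groupoids over $G$, modulo Morita equivalence over $G$, to fibrations over $BG$ with $n$-admissible fibres, modulo fibre homotopy equivalence.
\item Let $X$ be a proper Lie $n$-groupoid over $G$, let $Z$ be a proper Lie $m$-groupoid, and let $\varphi:[Z]\to[G]$ be a morphism. Isomorphism classes of lifts of $\varphi$ to $[X]$ correspond bijectively to homotopy classes of lifts of $BZ\to BG$ to $BX$.
\end{enumerate}
\end{thm}

In particular, a compact Lie $n$-group is the same thing as a compact Lie group $G$ together with a fibration over $BG$ with $n$-admissible fibre. For $G=1$, every $n$-admissible space is the classifying space of exactly one compact Lie $n$-group over $G$. For $G$ simply connected, the $(m+1)$-connected cover of $BG$ has as fibre the $m$-th Postnikov section of $G$. So it comes from exactly one compact Lie $m$-group over $G$, which can be taken to be an $(m-1)$-group when $\pi_mG$ is torsion-free. The string $2$-group and the fivebrane $6$-group are the first two cases for the stable spin groups.

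We say that a Lie $n$-group $X$ has \emph{finite type} if $\pi_1BX$ is finite and all $\pi_kBX$ are finitely generated. An ordinary Lie group has finite type exactly when it has finitely many components.

\begin{thm}\label{thm:B}
Let $X$ be a Lie $n$-group of finite type. There are a compact Lie $n$-group $K$ and a morphism $[K]\to[X]$ such that
\begin{enumerate}
\item $BK\to BX$ is a homotopy equivalence;
\item for every proper Lie $m$-groupoid $Z$, the map $\pi_0\Map([Z],[K])\to\pi_0\Map([Z],[X])$ is bijective.
\end{enumerate}
The second property determines $K$ and the morphism up to equivalence. Conversely, a Lie $n$-group admitting a morphism from a compact one with the first property has finite type.
\end{thm}

When $Z$ is a compact group, property 2 says that every homomorphism from $Z$ factors through $K$, uniquely up to conjugacy. When $Z$ is a manifold or an orbifold, it says that every principal bundle reduces uniquely to $K$, and such bundles are then classified by Theorem \ref{thm:A}. In contrast with the classical case, $K$ need not be a subgroup. For the discrete $2$-group with one object and automorphism group $\Z$ it is the circle. For the \'etale $2$-group $\R/(\Z+\sqrt2\,\Z)$ it is the $2$-torus.

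Call a Lie $n$-group \emph{strictifiable} if its stack is the delooping of the group stack presented by a simplicial Lie group, finite-dimensional in each degree. For $2$-groups this includes all crossed modules of Lie groups.

\begin{thm}\label{thm:C}
Let $X$ be a compact Lie $n$-group over a connected compact Lie group $G$. Then $X$ is strictifiable if and only if the fibration $BX\to BG$ is pulled back along the Postnikov map $BG\to K(\pi_1G,2)$.
\end{thm}

Thus every compact Lie $n$-group over a torus is strictifiable. Over a simply connected group only the products are. This extends to all $n$ both the strict models of categorical tori \cite{Gan} and the failure of strictness for the string group (compare \cite{BL,BCSS}).

The closest earlier results to Theorem \ref{thm:A} concern a single abelian layer. Circle gerbes over a proper Lie groupoid are classified by $H^3(BG;\Z)$ \cite{TXL}. Central extensions of a compact Lie group by the delooped circle are classified by $H^4(BG;\Z)$ \cite{SP}, and the analogue in every degree is in \cite{Sch}. Comparisons between smooth and homotopical mapping spaces under truncation hypotheses appear in \cite{Rez,SS}. Finite-dimensional models are built along Postnikov towers in \cite{RW}, starting from an $L_\infty$-algebra. To our knowledge, neither a classification of arbitrary towers nor a maximal compact theorem for higher groups has appeared before. We take the proper Lie groupoid $G$ as given and do not classify it.

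The proofs use the homotopy type functor of \cite{Sch}. Informally, the groupoid attached to a fibration is the fibre of its fibrewise real rationalization, in the way that the circle is the fibre of $\bB\Z\to\bB\R$. This is a smooth form of a familiar construction in rational homotopy theory. Section \ref{sec:stacks} fixes the language, and Section \ref{sec:proper} describes the stacks of proper $n$-groupoids. The three theorems are proved in Sections \ref{sec:class}, \ref{sec:max} and \ref{sec:strict}.

\medskip
\noindent{\bf Notation Chart}\\
$[X]$, $BX$: the stack and the classifying space of a simplicial manifold $X$;\\
$|\cX|$: the homotopy type of a stack $\cX$;\\
$\tau_k\cX$, $\pi_k\cX$: its $k$-truncation and its $k$-th homotopy sheaf;\\
$\bB\cG$, $\bB^kA$: deloopings of a group stack and of an abelian sheaf;\\
$s,t$: the two face maps $X_1\to X_0$;\\
$L_\R$: the real vector space or flat vector bundle $L\otimes\R$.

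\section{Lie $n$-groupoids and their stacks}\label{sec:stacks}

\subsection{Stacks and groupoids of arrows}

A \emph{stack} is a hypercomplete sheaf of $\infty$-groupoids on the site of manifolds and open covers. Limits and colimits are homotopy limits and colimits, and a space is regarded as a constant stack. Equivalences are detected on stalks, that is, on germs at points of manifolds.

The stack $[X]$ is the colimit of $X$. For a Lie $n$-groupoid its stalks are the Kan complexes of germs of maps to $X$. Hence $[X]$ is $n$-truncated, and the hypercovers of \cite{Zhu} induce equivalences. We call two higher groupoids \emph{Morita equivalent} when their stacks are equivalent, and a \emph{morphism} is a map of stacks. For the comparison with zig-zags of hypercovers, which our proofs do not need, see \cite{Pri,Nui,RZ}.

\begin{lemma}\label{lem:basic}
Let $X$ be a Lie $n$-groupoid.
\begin{enumerate}
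\item If $n\ge1$, then $\Omega X$ is a Lie $(n-1)$-groupoid presenting $X_0\times_{[X]}X_0$.
\item Let $f$ be a germ at $b$ of a map from a manifold to $\tau_k[X]$, and suppose an isomorphism between $f(b)$ and $x\in X_0$ is given. Then $f$ lifts to a germ of a map to $X_0$ which sends $b$ to $x$ and induces this isomorphism. In particular, if $\tau_k[X]$ is a manifold or the stack of a Lie groupoid, then $X_0\to\tau_k[X]$ is a surjective submersion.
\end{enumerate}
\end{lemma}

\begin{proof}
Face maps are submersions, so $(\Omega X)_m$ is a manifold. The horn map of $\Omega X$ for $\Lambda[m,j]$ is a base change of the horn map of $X$ for $\Lambda[m+1,j]$. On stalks, $\Omega X$ is the disjoint union of the usual mapping complexes between pairs of vertices. This proves 1.

For 2, choose any lift $f'$ of $f$ to $X_0$. The given isomorphism is represented by an edge between $f'(b)$ and $x$. Since $s$ and $t$ are submersions, this edge extends to a germ of edges with one end $f'$. The other end is the required lift.
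\end{proof}

\subsection{Homotopy types}

The inclusion of spaces as constant stacks has a left adjoint $\cX\mapsto|\cX|$. It preserves colimits and finite products, and sends a manifold to its homotopy type \cite{Sch}. Therefore $|[X]|\simeq BX$.

A map $\cY\to\cX$ is a \emph{bundle with fibre $\cF$} if it is locally a product with $\cF$. We allow $\cF$ to vary between open and closed parts of $\cX$. Such a bundle is associated to a principal bundle $\cP$ for the group stack $\Aut(\cF)$ \cite{NSS}.

\begin{lemma}\label{lem:shape}
Let $\cY\to\cX$ be a bundle with fibre $\cF$.
\begin{enumerate}
\item The homotopy fibre of $|\cY|\to|\cX|$ is $|\cF|$.
\item If $\cF$ is constant, then $\cY\simeq\cX\times_{|\cX|}|\cY|$. Conversely, for a map of spaces $Y\to|\cX|$, the stack $\cX\times_{|\cX|}Y$ has homotopy type $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\cG=\Aut(\cF)$. Then $\cX=\cP/\cG$ and $\cY=(\cP\times\cF)/\cG$. These quotients are colimits of bar constructions. So $|\cY|\to|\cX|$ is the map $(|\cP|\times|\cF|)/|\cG|\to|\cP|/|\cG|$, whose fibre is $|\cF|$.

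For a space $Y$ over $|\cX|$, part 1 shows that $|\cX\times_{|\cX|}Y|\to Y$ is an equivalence on fibres, hence an equivalence. If $\cF$ is constant, then so is $\cG$. The classifying map $\cX\to\bB\cG$ then factors through $|\cX|$, and $\cY$ has the form $\cX\times_{|\cX|}Y$.
\end{proof}

\subsection{Bands and torsors}

\begin{defi}
A \emph{band} on $\cX$ is a sheaf of abelian groups $A$ together with a locally trivial exact sequence
\begin{equation}\label{eq:band}
0\to\Lambda\to V\to A\to\Phi\to0,
\end{equation}
where $V$ is a vector bundle and $\Lambda,\Phi$ are local systems. It has \emph{finite type} if $\Lambda$ and $\Phi$ are finitely generated. A \emph{compact band} is a locally trivial bundle of compact abelian Lie groups, with its exponential sequence.
\end{defi}

A local system of abelian groups is a band with $V=0$. Bands and vector bundles on $\cX$ are pulled back from $\tau_1\cX$.

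We use the following standard facts; see \cite[\S7.2.2]{Lur} and \cite{NSS}. For an abelian sheaf $A$ on $\cX$, torsors under $\bB^kA$ are classified by $H^{k+1}(\cX;A)$. The space of sections of the trivial torsor has $\pi_i=H^{k-i}(\cX;A)$. A section of a $\bB^kA$-torsor, viewed as a map to the total space, is a $\bB^{k-1}A$-torsor. For $k\geq2$, the map $\tau_k\cX\to\tau_{k-1}\cX$ is a $\bB^k\pi_k\cX$-torsor. Finally, let $\cG'\to\cG\to\cG''$ be a fibre sequence of abelian group stacks whose second map is an epimorphism. Then a $\cG$-torsor is a $\cG'$-torsor over the induced $\cG''$-torsor.

\section{Proper Lie $n$-groupoids}\label{sec:proper}

\subsection{The structure of the stack}

We need the slice theorem for ordinary groupoids \cite{Wei,Zun,CS}. If $H\rra N$ is a proper Lie groupoid and $g\in N$, there is a transversal $S$ to the orbit through $g$ such that $H|_S$ is the action groupoid of the isotropy group $H_g$, acting linearly on a ball $S$ centred at $g$.

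\begin{defi}
A stack $\cX$ is \emph{proper} if it is $n$-truncated for some $n$, the stack $\tau_1\cX$ is presented by a proper Lie groupoid, and $\pi_k\cX$ is a compact band for every $k\geq2$.
\end{defi}

\begin{prop}\label{prop:structure}
A Lie $n$-groupoid $X$ is proper if and only if the stack $[X]$ is proper.
\end{prop}

\begin{proof}
We use induction on $n$, the cases $n\leq1$ being clear. Put $\cX=[X]$ and $\cG=[\Omega X]=X_0\times_\cX X_0$. On stalks one sees that
\begin{equation}\label{eq:loops}
\tau_0\cG=X_0\times_{\tau_1\cX}X_0,\qquad \pi_k\cG\cong s^*\pi_{k+1}\cX\quad(k\geq1).
\end{equation}

Suppose that $X$ is proper. By induction $\cG$ is proper. By Lemma \ref{lem:basic}, $\tau_1\cG$ is presented by a proper Lie groupoid $H\rra X_1$. The submersion $s:X_1\to X_0$ is $H$-invariant. By \eqref{eq:loops}, two points in the same fibre of $s$ have isomorphic isotropy Lie groups.

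Take a slice $S$ at $g\in X_1$. The restriction $s|_S$ is an $H_g$-invariant submersion. If $g'\in S$ and $s(g')=s(g)$, the stabilizer of $g'$ is a closed subgroup of $H_g$ isomorphic to $H_g$. It has the same dimension and the same finite number of components, so it is all of $H_g$. Thus $H_g$ acts trivially on the kernel of $ds:T_gS\to T_{s(g)}X_0$. It also acts trivially on the image. Since $H_g$ is compact, it acts trivially on $T_gS$, hence on $S$.

So $\tau_1\cG$ is locally $S\times\bB H_g$. It follows that $\pi_1\cG$ is a locally trivial bundle of compact Lie groups, and that $G_1:=\tau_0\cG$ is a manifold. This manifold is the orbit space $X_1/{\sim}$ of $H$, so it is Hausdorff, and $X_1\to G_1$ is a surjective submersion. By \eqref{eq:loops}, $G_1\rra X_0$ is a Lie groupoid presenting $\tau_1\cX$. It is proper by Definition \ref{def:proper}. For $k\geq2$, the restriction of $\pi_k\cX$ to $X_0$ is the restriction of $\pi_{k-1}\cG$ along the units. Hence it is a compact band.

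Conversely, suppose that $\cX$ is proper. By Lemma \ref{lem:basic} and \eqref{eq:loops}, $G_1=\tau_0\cG$ is a manifold and $G_1\to X_0\times X_0$ is proper. Moreover $\tau_1\cG$ is a gerbe over $G_1$ with a compact band. Local sections of this gerbe over an open cover of $G_1$ present it by a proper Lie groupoid. So $\cG$ is proper, and by induction so is $\Omega X$. Finally $X_1\to G_1$ is a surjective submersion by Lemma \ref{lem:basic}, so $X_1/{\sim}$ is homeomorphic to $G_1$.
\end{proof}

\begin{lemma}\label{lem:ext}
An abelian sheaf which is an extension of two compact bands is a compact band.
\end{lemma}

\begin{proof}
Pull back to a manifold $U$. The extension is a torsor under one band over the total space of the other. Hence it is a manifold with a proper submersion to $U$, and so a proper Lie groupoid with $s=t$. In the slice theorem the action must then be trivial, which gives local triviality.
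\end{proof}

\subsection{Presentations}

\begin{prop}\label{prop:present}
For $n\geq1$, every $n$-truncated proper stack $\cX$ is presented by a Lie $n$-groupoid. If $\tau_1\cX=\bB G$ for a compact Lie group $G$, it is presented by a Lie $n$-group.
\end{prop}

\begin{proof}
Start with the nerve of a groupoid presenting $\tau_1\cX$, and climb the Postnikov tower. It suffices to prove the following. Let $Z$ be a Lie $n$-groupoid, let $2\leq k\leq n$, and let $\cY\to[Z]$ be a $\bB^kA$-torsor with $A$ a compact band. Then $\cY$ is presented by a Lie $n$-groupoid.

We first refine $Z$ by a construction used in \cite{Tu,Pri}. Let $p\leq n-1$, and let $W\to Z_p$ be the disjoint union of a countable open cover. Let $Z'_m$ consist of a simplex $z\in Z_m$ together with a point $w_\alpha\in W$ over $\alpha^*z$ for every monotone map $\alpha:[p]\to[m]$. The relative matching map of $Z'\to Z$ in degree $m$ forgets the $w_\alpha$ with $\alpha$ surjective. The relative horn map for $\Lambda[m,j]$ forgets those for which the image of $\alpha$ contains every vertex other than $j$. Both are surjective local diffeomorphisms. The first is bijective for $m>p$, and the second for $m>p+1$. So $Z'$ is a Lie $n$-groupoid, $Z'\to Z$ is a hypercover, and $Z'_p\to Z_p$ factors through $W$.

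Suppose that $\cY$ has a section over $[\sk_{p-1}Z]$, where $0\leq p\leq k-1$ and skeleta are formed in simplicial sheaves. The obstruction to extending it over $[\sk_pZ]$ lies in the normalized subgroup of $H^{k+1-p}(Z_p;A)$, and is natural in $Z$. Its degree is positive, so it vanishes on some open cover $W$. Replacing $Z$ by $Z'$ removes it. After finitely many steps we have a section $\sigma$ of $\cY$ over $[\sk_{k-1}Z]$.

A map $z:U\to Z_m$ gives a map $U\times\Delta[m]\to[Z]$, and $\sigma$ gives a section of $\cY$ over $U\times\sk_{k-1}\Delta[m]$. Let $E_m(U)$ consist of such a map $z$ and an extension of this section to $U\times\Delta[m]$. The cohomology of the pair $(\Delta[m],\sk_{k-1}\Delta[m])$ is concentrated in degree $k$, where it is free of rank $\binom mk$. So the space of extensions is discrete and locally non-empty, and $E_m\to Z_m$ is a torsor under the bundle of Lie groups $A^{\binom mk}$. Thus $E$ is a simplicial manifold.

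The relative horn maps of $E\to Z$ are bijective for $m<k$, and are $A$-torsors for $m=k$. For $m>k$ the contractible horn contains $\sk_{k-1}\Delta[m]$, so they are diffeomorphisms. Hence $E$ is a Lie $n$-groupoid. The tautological sections define a map $[E]\to\cY$ over $[Z]$. On stalks, $E\to Z$ is a Kan fibration with fibre $K(A,k)$, and our map is the standard equivalence $K(A,k)\to\bB^kA$ on fibres. So $[E]\simeq\cY$.

If we start with the nerve of a group, the final manifold of objects is discrete. The simplices all of whose vertices equal a fixed object form an open and closed simplicial submanifold. It is a Lie $n$-group, and it presents the same stack because that stack is connected.
\end{proof}

\subsection{Soft maps}

\begin{prop}\label{prop:vanish}
If $\cX$ is a proper stack and $V$ is a vector bundle on $\cX$, then $H^q(\cX;V)=0$ for $q>0$.
\end{prop}

\begin{proof}
For proper Lie groupoids this is Crainic's vanishing theorem \cite[Proposition 1]{Cra}. It therefore suffices to show that pull-back along $\tau_k\cX\to\tau_{k-1}\cX$ does not change the cohomology of $V$. This is a local question, and it reduces to the following claim. For a manifold $U$, a compact abelian Lie group $A$ and $k\ge1$, the cohomology of $U\times\bB^kA$ with coefficients in smooth functions is $C^\infty(U)$, in degree $0$.

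For $k=1$, the Haar integral contracts the complex $C^\infty(U\times A^\bullet)$ onto $C^\infty(U)$. For $k\geq2$, the stack $\bB^kA$ is the colimit of the simplicial stack $\bB^{k-1}(A^\bullet)$. By induction, the first page of the associated spectral sequence is the constant cosimplicial vector space $C^\infty(U)$.
\end{proof}

\begin{defi}
A map of stacks is \emph{soft} if it is a finite composite of torsors under stacks $\bB^jV$, with $j\geq1$ and $V$ a vector bundle.
\end{defi}

Soft maps are stable under composition and pull-back.

\begin{lemma}\label{lem:soft}
A soft map $\cY\to\cX$ induces an equivalence $|\cY|\simeq|\cX|$. For a proper stack $\cZ$ and a map $\cZ\to\cX$, the space of lifts to $\cY$ is non-empty and connected.
\end{lemma}

\begin{proof}
It is enough to treat one $\bB^jV$-torsor. The first claim follows from Lemma \ref{lem:shape}, because $|\bB^jV|$ is contractible. The second holds because $H^{j+1}(\cZ;V)=H^j(\cZ;V)=0$.
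\end{proof}

\section{Proper $n$-groupoids and fibrations}\label{sec:class}

In this section $\cX$ is an $n$-truncated stack whose homotopy sheaves $A_k=\pi_k\cX$, $k\geq2$, are bands. We write $\Lambda_k,V_k,\Phi_k$ for the terms of \eqref{eq:band}, and put $\Lambda_1=0$ and $\cS=\tau_1\cX$.

\subsection{From stacks to fibrations}

\begin{prop}\label{prop:tofib}
Each homotopy fibre $F$ of $|\cX|\to|\cS|$ is simply connected, and there are exact sequences
\begin{equation}\label{eq:pi}
0\to\Phi_k\to\pi_kF\to\Lambda_{k-1}\to0\qquad(k\geq2).
\end{equation}
The natural map $\cX\to\cS\times_{|\cS|}|\cX|$ is soft.
\end{prop}

\begin{proof}
Write $\cX_k=\tau_k\cX$, and let $A_k^\natural$ be the cone of $V_k\to A_k$. Its homotopy sheaves are $\Phi_k$ in degree $0$ and $\Lambda_k$ in degree $1$, so it is locally constant. The torsor $\cX_k\to\cX_{k-1}$ factors as a $\bB^kV_k$-torsor $\cX_k\to\cY$ followed by a $\bB^kA_k^\natural$-torsor $\cY\to\cX_{k-1}$. By Lemma \ref{lem:shape},
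\[
|\cX_k|\simeq|\cY|,\qquad \cY\simeq\cX_{k-1}\times_{|\cX_{k-1}|}|\cX_k|,
\]
and the fibre of $|\cX_k|\to|\cX_{k-1}|$ has only the homotopy groups $\pi_k=\Phi_k$ and $\pi_{k+1}=\Lambda_k$.

The fibre of $|\cX_{k-1}|\to|\cS|$ has, by induction, no homotopy above degree $k$, and its $\pi_k$ is $\Lambda_{k-1}$. The long exact sequence gives \eqref{eq:pi}.

The map $\cY\to\cS\times_{|\cS|}|\cX_k|$ is a pull-back of $\cX_{k-1}\to\cS\times_{|\cS|}|\cX_{k-1}|$, which is soft by induction. Composing with $\cX_k\to\cY$ proves the last claim.
\end{proof}

\subsection{From fibrations to proper stacks}

The next construction is used for both Theorem \ref{thm:A} and Theorem \ref{thm:B}. A \emph{lattice system} is a local system of finitely generated free abelian groups.

\begin{prop}\label{prop:core}
Suppose that $\cS$ is presented by a proper Lie groupoid and that all the bands $A_k$ have finite type. Suppose also that either $\Phi_2$ is finite or $\cS=\bB G$ for a compact Lie group $G$. Then there is a soft map $\cK\to\cX$ from an $n$-truncated proper stack $\cK$. Moreover:
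\begin{enumerate}
\item if $\Phi_2$ is finite, then $\tau_1\cK\simeq\cS$;
\item if $\cS=\bB G$, then $\tau_1\cK=\bB G'$ for a compact Lie group $G'$;
\item if $n\ge2$ and $A_n$ is a lattice system, then $\cK$ is $(n-1)$-truncated.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with two observations.

(a) Let $\cK$ be proper and $j$-truncated, with $j\geq2$, and let $\cK'\to\cK$ be a $\bB^jC$-torsor for a compact band $C$. Then $\pi_j\cK'$ is an extension of $\pi_j\cK$ by $C$, and the other homotopy sheaves are unchanged. By Lemma \ref{lem:ext}, $\cK'$ is proper and $j$-truncated, with the same $1$-truncation. If $j=1$ and $\cK=\bB G$, then $\cK'=\bB G'$, where $G'$ is an extension of $G$ by $C$ and so is a compact Lie group.

(b) Let $\cK$ be proper, let $L$ be a lattice system, and put $T=L_\R/L$. Let $\cY\to\cK$ be a $\bB^{j+1}L$-torsor with $j\geq1$. Since $H^{j+2}(\cK;L_\R)=0$, its class comes from $H^{j+1}(\cK;T)$. So $\cY$ is induced from a $\bB^jT$-torsor $\cK'\to\cK$. The fibre sequence $\bB^jL_\R\to\bB^jT\to\bB^{j+1}L$ shows that $\cK'\to\cY$ is soft.

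Now suppose that we have a soft map $\cK\to\tau_{k-1}\cX$ with $\cK$ proper and $(k-1)$-truncated. For $k=2$ we take the identity of $\cS$. Pull $\tau_k\cX$ back to $\cK$. The result maps softly to $\tau_k\cX$ and is a $\bB^kA_k$-torsor over $\cK$. It is a composite of three torsors, whose bands are, from the bottom up,
\[
L=\Phi_k/\text{torsion},\qquad \text{the torsion of }\Phi_k,\qquad V_k/\Lambda_k .
\]
We treat them in this order. After each step we pull the remaining torsors back along the soft map just constructed.

For $L$, apply (b) and then (a), with $j=k-1$. If $k=2$ and $\Phi_2$ is finite, this step is empty. The torsion of $\Phi_k$ is a compact band, so for the second torsor (a) applies with $j=k$.

It remains to treat a $\bB^k(V_k/\Lambda_k)$-torsor $\cY\to\cK$, where $\cK$ is now proper and $k$-truncated. The map $V_k/\Lambda_k\to\bB\Lambda_k$ induces a $\bB^{k+1}\Lambda_k$-torsor $\cY'\to\cK$, and $\cY\to\cY'$ is a $\bB^kV_k$-torsor. As $\Lambda_k\subset V_k$, it is a lattice system. By (b) and (a) with $j=k$, there is a soft map $\cK'\to\cY'$ with $\cK'$ proper and $k$-truncated. The torsor $\cK'\times_{\cY'}\cY\to\cK'$ has a section, by Proposition \ref{prop:vanish}. This section is a $\bB^{k-1}V_k$-torsor, hence soft. Its composite with the soft projection to $\cY$ completes the induction.

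The $1$-truncation changes only in the step for $L$ with $k=2$, which gives 1 and 2. If $A_n$ is a lattice system, only the step for $L$ occurs for $k=n$, which gives 3.
\end{proof}

\subsection{One-to-one correspondence}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $\cS=[G]$. By Propositions \ref{prop:structure} and \ref{prop:present}, we may replace proper Lie $n$-groupoids over $G$ by $n$-truncated proper stacks $\cX$ with $\tau_1\cX=\cS$. For these, each $\Phi_k$ is finite, each $\Lambda_k$ is a lattice system, and both vanish for $k>n$. By \eqref{eq:pi}, the fibres of $|\cX|\to|\cS|$ are $n$-admissible.

Let $\cZ$ be a proper stack over $\cS$. By Proposition \ref{prop:tofib} and Lemma \ref{lem:soft}, the map
\[
\Map_\cS(\cZ,\cX)\longrightarrow\Map_\cS\big(\cZ,\cS\times_{|\cS|}|\cX|\big)\simeq\Map_{|\cS|}(|\cZ|,|\cX|)
\]
has non-empty connected fibres. So it is bijective on components, which proves part 2.

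Suppose that $|\cX|$ and $|\cX'|$ are equivalent over $|\cS|$. By part 2, an equivalence and its inverse come from maps of stacks over $\cS$, and both composites are isomorphic to the identity. This proves injectivity in part 1.

Finally let $Y\to|\cS|$ have $n$-admissible fibres, and put $\cY=\cS\times_{|\cS|}Y$. This stack is $(n+1)$-truncated and $\tau_1\cY=\cS$. Its higher homotopy sheaves are the local systems of homotopy groups of the fibres. So they have finite type, $\pi_2\cY$ is finite, and $\pi_{n+1}\cY$ is a lattice system. Proposition \ref{prop:core} gives a soft map $\cX\to\cY$, where $\cX$ is proper and $n$-truncated and $\tau_1\cX=\cS$. By Lemmas \ref{lem:shape} and \ref{lem:soft}, $|\cX|\simeq|\cY|\simeq Y$ over $|\cS|$.
\end{proof}

\section{Maximal compact $n$-groups}\label{sec:max}

\subsection{Homotopy sheaves of a Lie $n$-group}

The homotopy sheaves of a Lie $n$-group need not be Lie groups. Henriques \cite{Hen} showed that for the integration of an $L_\infty$-algebra they are quotients of Lie groups by possibly non-closed subgroups. We need this for an arbitrary Lie $n$-group. Compare \cite{TZ} for \'etale stacky groups.

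\begin{lemma}\label{lem:quasi}
Let $X$ be a Lie $n$-group, and let $P=\pi_k[X]$ be its homotopy sheaf at the base point, $k\geq1$. There is an exact sequence of sheaves of groups
\[
1\to\Lambda\to H\to P\to\Phi\to1,
\]
where $H$ is a simply connected Lie group, $\Lambda$ and $\Phi$ are constant, and $\Lambda$ is central. For $k\geq2$, these sequences make $\pi_k[X]$ a band on $[X]$.
\end{lemma}

\begin{proof}
Let $Y$ be a Lie $m$-groupoid presenting a group stack $\cG$. We show that $P=\tau_0\cG$ has such a sequence, and that for $m\geq1$ the based loop stack of $\cG$ is presented by a Lie $(m-1)$-groupoid. The first assertion then follows by induction, starting from $Y=\Omega X$.

Put $U=Y_0$ and $R=Y_1$. Let $q:U\to P$ be the projection, and fix $u_0\in U$ over the identity. For $r\in R$, the subspace $dt(\ker d_rs)$ depends only on $u=t(r)$. Indeed, if $t(r')=u$, choose a $2$-simplex containing $r$, $r'$ and a third edge joining their sources. Keep the third edge fixed and move $r$ in its $s$-fibre. Since horn maps are submersions, $r'$ can be moved in its own $s$-fibre with the same curve of targets. Call this subspace $D_u\subset T_uU$.

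Two germs of maps to $U$ which agree in $P$ are joined by a germ of edges. Hence $D_u$ is the set of velocities at $u$ of curves on which $q$ is constant. By symmetry, $D_{s(r)}=ds(\ker d_rt)$. So $ds$ and $dt$ identify $T_rR/(\ker ds+\ker dt)$ with the spaces $TU/D$ at the two ends of $r$.

A germ $\psi:(U,u)\to(U,u')$ with $q\psi=q$ has the form $t\sigma$ for a local section $\sigma$ of $s$. It therefore induces an isomorphism $T_uU/D_u\to T_{u'}U/D_{u'}$. By Lemma \ref{lem:basic}, the left translation taking $q(u)$ to $q(u')$ lifts to a germ $(U,u)\to(U,u')$, for any $u,u'$. So does its inverse. Composing these lifts in both orders shows that they too induce isomorphisms on $TU/D$. Thus $D$ has constant corank and is a subbundle of $TU$.

It follows that $t$ has locally constant rank on $s^{-1}(u_0)$. So the edges from $u_0$ to $u_0$ form a submanifold of $R=(\Omega Y)_0$. The part of $\Omega Y$ lying over this invariant submanifold is a Lie $(m-1)$-groupoid, and it presents the based loop stack.

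Choose a small submanifold $S\ni u_0$ which is everywhere complementary to $D$. The map $t:s^{-1}(S)\to U$ is a submersion. A local section through the unit at $u_0$, followed by $s$, gives a germ $(U,u_0)\to(S,u_0)$ commuting with $q$. By Lemma \ref{lem:basic}, every germ of a map to $P$ whose value is the identity lifts to $(S,u_0)$.

This lift is unique. To see this, let $\delta:(S\times S,(u_0,u_0))\to(S,u_0)$ lift $(x,y)\mapsto q(x)^{-1}q(y)$. If $a$ and $b$ lift the same germ, then $q$ is constant along $\delta(a,b)$ and along $\delta(a,a)$. The derivatives of these two maps lie in $D\cap TS=0$, so both maps equal $u_0$. The germ $\delta(u_0,\cdot)$ commutes with $q$, so its derivative is invertible. The implicit function theorem gives $a=b$.

Hence the germ $(S,u_0)$ is a local Lie group. Let $H$ be the simply connected Lie group with this germ. By the monodromy principle, $q|_S$ extends to a homomorphism $H\to P$, which is bijective on germs at each point. Its kernel $\Lambda$ is therefore constant, and it is central because $H$ is connected. Its image is normal, and the quotient $\Phi$ is constant because every germ in $P$ is a translate of a germ in the image.

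For $k\geq2$ the group $H$ is abelian, hence a vector space. Since $H$ is a simply connected covering of its image, every smooth family of automorphisms of $P$ lifts uniquely to $H$. So the sequence is equivariant for $\pi_1[X]$, and defines a band.
\end{proof}

\subsection{Reduction over proper stacks}

Let $E$ be a Lie group with finitely many components and $K_0$ a maximal compact subgroup. We use the classical theorem in the following form \cite[Chapter XV]{Hoc}: every compact subgroup of $E$ is conjugate into $K_0$, and $E/K_0$ is $K_0$-equivariantly diffeomorphic to a linear representation.

\begin{lemma}\label{lem:reduce}
Let $\cZ$ be a proper stack with a map to $\bB E$. This map lifts to $\bB K_0$. Any two lifts are the restrictions to $0$ and $1$ of a lift of the composite $\cZ\times\R\to\cZ\to\bB E$.
\end{lemma}

\begin{proof}
We may replace $\cZ$ by $\tau_1\cZ$, which is presented by a proper Lie groupoid. Lifts are sections of the associated bundle with fibre $E/K_0$. Locally $\cZ$ is the quotient of a ball by a linear action of a compact group $C$. Radial parallel transport for a $C$-invariant connection shows that, over this ball, the principal $E$-bundle is induced by a homomorphism $C\to E$. We may conjugate this homomorphism into $K_0$. So the associated bundle is locally isomorphic to a vector bundle.

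Consider its invariant sections as a sheaf of sets on the orbit space, which is paracompact. Invariant cut-off functions show that locally every section over a closed subset extends. This extension property is local on a paracompact space \cite[II.3.4.1]{God}, so it holds globally. Apply it to the empty subset for $\cZ$, and to the subset lying over $\R\setminus(0,1)$ for $\cZ\times\R$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\cZ$ and $\cK$ be proper stacks, with $\tau_1\cK=\bB G$ for a compact Lie group $G$. For every map $h:\cZ\times\R\to\cK$, the restrictions $h_0$ and $h_1$ are isomorphic.
\end{lemma}

\begin{proof}
The composite to $\bB G$ is a principal bundle over the proper stack $\cZ\times\R$. The $G$-invariant lifts of the coordinate vector field of $\R$ form a torsor under the adjoint bundle. By Proposition \ref{prop:vanish} such a lift exists. Parallel transport identifies the principal bundle with the pull-back of its restriction to $\cZ\times\{0\}$.

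Thus $h$ and $h_0\circ\pr$ are lifts of the same map to $\bB G$, and they agree on $\cZ\times\{0\}$. The inclusion of $\cZ\times\{0\}$ is an equivalence of homotopy types. So the two lifts are isomorphic by part 2 of Theorem \ref{thm:A}.
\end{proof}

\subsection{The maximal compact theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $\cX=[X]$ and $P=\pi_1\cX$. Let $\Lambda,H,\Phi$ be as in Lemma \ref{lem:quasi} for $P$, and put $P^0=H/\Lambda$.

\emph{Finiteness.} The space $|\bB P|$ has $\pi_1=\Phi$, $\pi_2=\Lambda$, and $\pi_i=\pi_{i-1}H$ for $i\geq3$. By Proposition \ref{prop:tofib}, the fibre $F$ of $|\cX|\to|\bB P|$ is simply connected. Hence $\Phi=\pi_1|\cX|$ is finite, and $\Lambda$ is finitely generated, being a quotient of $\pi_2|\cX|$. The homotopy groups of $H$ are finitely generated, so those of $|\bB P|$ and of $F$ are too. By \eqref{eq:pi}, the bands $\pi_k\cX$, $k\geq2$, have finite type.

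\emph{Replacing $P$ by a Lie group.} The central extension $H\to P^0$ has a class in $H^2(\bB P^0;\Lambda)$, which is $\Phi$-invariant because $H$ is canonical. As $\Phi$ is finite, $H^2(\bB P;\Lambda_\R)=H^2(\bB P^0;\Lambda_\R)^\Phi$. So the image of this class defines a soft map $\bB E\to\bB P$, where $E$ is an extension of $P$ by the vector group $\Lambda_\R$. Over $P^0$ this extension is $(H\times\Lambda_\R)/\Lambda$, with $\Lambda$ embedded antidiagonally. The map $\Lambda\to\Lambda_\R$ has finite kernel and discrete image, so $\Lambda$ is discrete in $H\times\Lambda_\R$. Hence $E$ is a Lie group with finitely many components.

\emph{Construction.} Let $K_0\subset E$ be a maximal compact subgroup, and put
\[
\cX_E=\cX\times_{\bB P}\bB E,\qquad \cX_0=\cX\times_{\bB P}\bB K_0 .
\]
The stack $\cX_0$ is $n$-truncated, $\tau_1\cX_0=\bB K_0$, and its higher homotopy sheaves are bands of finite type. Proposition \ref{prop:core} gives an $n$-truncated proper stack $\cK$ and maps
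\[
\cK\longrightarrow\cX_0\longrightarrow\cX_E\longrightarrow\cX .
\]
The outer two maps are soft. The middle one is a pull-back of $\bB K_0\to\bB E$, so it is a bundle with contractible fibre $E/K_0$. By Proposition \ref{prop:present}, $\cK=[K]$ for a compact Lie $n$-group $K$. Property 1 follows from Lemmas \ref{lem:shape} and \ref{lem:soft}.

\emph{The universal property.} Let $\cZ$ be a proper stack. Every map $\cZ\to\cX$ lifts successively to $\cX_E$, $\cX_0$ and $\cK$, by Lemmas \ref{lem:soft} and \ref{lem:reduce}.

Suppose that $f_0,f_1:\cZ\to\cK$ become isomorphic in $\cX$. By Lemma \ref{lem:soft} they become isomorphic in $\cX_E$. By Lemma \ref{lem:reduce}, their images in $\cX_0$ are the two ends of a map $\cZ\times\R\to\cX_0$. By Lemma \ref{lem:soft}, this map lifts to $h:\cZ\times\R\to\cK$, and $h_i\simeq f_i$ for $i=0,1$. Lemma \ref{lem:rigid} gives $f_0\simeq f_1$. This proves property 2.

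Property 2 says that $\cK$ represents the functor $\pi_0\Map(-,\cX)$ on the homotopy category of proper stacks. Uniqueness follows by Yoneda's lemma. For the converse, compact Lie $n$-groups have finite type by Theorem \ref{thm:A}.
\end{proof}

\section{Strict models}\label{sec:strict}

Let $X$ be a compact Lie $n$-group over a connected compact Lie group $G$. Put $\pi=\pi_1G$, and let $F$ be the fibre of $Y=BX\to BG$. For a simplicial Lie group $H$, the homotopy sheaves of $[H]$ are the homology sheaves of the Moore complex. We prove the two implications of Theorem \ref{thm:C} in turn.

\subsection{From strict models to fibrations}

Suppose that $[X]\simeq\bB[H]$. Let $\widetilde H_k$ be the universal cover of the identity component of $H_k$. These groups form a simplicial Lie group $\widetilde H$. Writing $P_2$ for the second Postnikov section, we have fibre sequences of connected spaces
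\[
B\widetilde H_k\to BH_k\to P_2BH_k .
\]
Since the bases are connected, the realizations in $k$ form a fibre sequence $|\bB[\widetilde H]|\to Y\to Y'$. The augmentation $H\to G$ maps it to the fibre sequence $B\widetilde G\to BG\to K(\pi,2)$. If the map on fibres is an equivalence, then $Y\simeq BG\times_{K(\pi,2)}Y'$, as required. By Lemma \ref{lem:soft}, it is therefore enough to show that $\bB[\widetilde H]\to\bB\widetilde G$ is soft.

Let $N_\bullet$ be the Moore complex of $\widetilde H$. As a manifold, $\widetilde H_k$ is a product of copies of $N_0,\dots,N_k$, with $N_k$ occurring once. So every $N_k$ is simply connected. We use the classical fact that a connected normal Lie subgroup of a simply connected Lie group is closed and simply connected, and has simply connected quotient \cite{Hoc}.

It shows first that the boundary groups $B_k=\partial N_{k+1}$ are closed and simply connected. The cycle group $Z_k$ is the kernel of $N_k\to B_{k-1}$. It is connected because $B_{k-1}$ is simply connected, and so it is simply connected as well. Hence $\pi_k[\widetilde H]=Z_k/B_k$ is a simply connected Lie group. Its Lie algebra is the $k$-th homotopy group of the simplicial Lie algebra of $H$.

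For $k=0$ this Lie algebra is that of $G$, so $\pi_0[\widetilde H]=\widetilde G$. For $k\geq1$ it is abelian, so $\pi_k[\widetilde H]$ is a vector group. For $k\geq n$ it vanishes, since $\pi_k[H]=0$. So the Postnikov tower of $\bB[\widetilde H]$ over $\bB\widetilde G$ is a soft map. This proves that the condition in Theorem \ref{thm:C} is necessary. \qed

\subsection{From fibrations to strict models}

Suppose that $Y\simeq BG\times_{K(\pi,2)}Y'$ for a fibration $Y'\to K(\pi,2)$ with fibre $F$. The space $Y'$ is simply connected, its homotopy groups are finitely generated, and they vanish above degree $n+1$.

We first model $Y'$ by nilpotent groups. Represent it by a simplicial set with one vertex, no non-degenerate edges, and finitely many simplices in each degree. Its Kan loop group $\Gamma$ is connected, and is free and finitely generated in each degree. By Curtis's theorem \cite{Cur}, the connectivity of the lower central series term $\gamma_c\Gamma$ tends to infinity with $c$. So for $m>n$ and $c$ large,
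\[
N=\cosk_m(\Gamma/\gamma_c\Gamma)
\]
is weakly equivalent to $\Gamma$. It is finitely generated and nilpotent in each degree, and $\bB[N]\simeq Y'$.

For an abelian group $A$, let $W(A)$ be its nerve, regarded as a simplicial abelian group. The map $Y'\to K(\pi,2)$ is represented by a homomorphism $\Gamma\to W(\pi)$. It factors through $N$, because $W(\pi)$ is abelian and $2$-coskeletal.

Let $N_\R$ be the degreewise real Malcev completion of $N$, a simplicial simply connected nilpotent Lie group. Malcev completion is exact on finitely generated nilpotent groups. Applying this to the Moore complex gives $\pi_k\bB[N_\R]=\pi_kY'\otimes\R$.

The group $\widetilde G$ is the product of a compact semisimple group and the vector group $\pi_\R$, and the projection to $\pi_\R$ restricts to the natural map on $\pi\subset\widetilde G$. Let $\widehat G$ and $C$ be the simplicial Lie groups associated to the crossed modules $\pi\to\widetilde G$ and $\mathrm{id}:\pi_\R\to\pi_\R$. They present $G$ and the trivial group. They surject onto $W(\pi)$ and $W(\pi_\R)$, and the projection gives a compatible homomorphism $\widehat G\to C$. We obtain a homomorphism of simplicial Lie groups
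\[
D=\widehat G\times_{W(\pi)}N\ \longrightarrow\ U=C\times_{W(\pi_\R)}N_\R .
\]
Both fibre products are taken along degreewise surjections, so they compute homotopy pull-backs. Thus $\bB[D]=\bB G\times_{BG}Y$, and $\bB[U]$ is the fibre of $\bB[N_\R]\to\bB^2\pi_\R$. It follows that $\pi_1\bB[U]=0$, and that for $k\geq2$ the map $\pi_k\bB[D]\to\pi_k\bB[U]$ is the natural map $\pi_kF\to\pi_kF\otimes\R$.

Let $PU\to U$ be the simplicial path fibration. It is a degreewise surjection of Lie groups, since $\pi_0[U]=0$. Put
\[
H=D\times_UPU .
\]
This is a finite-dimensional simplicial Lie group, and $\cK=\bB[H]$ is the fibre of $\bB[D]\to\bB[U]$. Since $\pi_2F$ is finite, the long exact sequence gives $\pi_1\cK=G$. For $k\geq2$ it gives
\[
0\to\pi_{k+1}F\otimes(\R/\Z)\to\pi_k\cK\to\mathrm{torsion}(\pi_kF)\to0 .
\]
So $\cK$ is an $n$-truncated proper stack over $\bB G$.

Each $U_k$ is contractible. The map $\cK\to\bB[D]$ is a bundle with fibre $[U]$, so Lemma \ref{lem:shape} gives $|\cK|\simeq Y$ over $BG$. By Theorem \ref{thm:A}, $\cK\simeq[X]$. This completes the proof of Theorem \ref{thm:C}. \qed

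\begin{thebibliography}{99}

\bibitem{BCSS} J.~Baez, A.~Crans, D.~Stevenson and U.~Schreiber, From loop groups to $2$-groups, \emph{Homology Homotopy Appl.} 9 (2007).

\bibitem{BL} J.~Baez and A.~Lauda, Higher-dimensional algebra V: $2$-groups, \emph{Theory Appl. Categ.} 12 (2004).

\bibitem{CdH} A.~Cabrera and M.~del Hoyo, Geometric differentiation of simplicial manifolds, arXiv:2602.09885.

\bibitem{Cra} M.~Crainic, Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes, \emph{Comment. Math. Helv.} 78 (2003).

\bibitem{CS} M.~Crainic and I.~Struchiner, On the linearization theorem for proper Lie groupoids, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013).

\bibitem{Cur} E.~Curtis, Some relations between homotopy and homology, \emph{Ann. of Math.} 82 (1965).

\bibitem{FSS} D.~Fiorenza, U.~Schreiber and J.~Stasheff, \v Cech cocycles for differential characteristic classes: an $\infty$-Lie theoretic construction, \emph{Adv. Theor. Math. Phys.} 16 (2012).

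\bibitem{Gan} N.~Ganter, Categorical tori, \emph{SIGMA} 14 (2018).

\bibitem{God} R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem{Hen} A.~Henriques, Integrating $L_\infty$-algebras, \emph{Compos. Math.} 144 (2008).

\bibitem{Hoc} G.~Hochschild, \emph{The structure of Lie groups}, Holden-Day, 1965.

\bibitem{Lur} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem{NSS} T.~Nikolaus, U.~Schreiber and D.~Stevenson, Principal $\infty$-bundles: general theory, \emph{J. Homotopy Relat. Struct.} 10 (2015).

\bibitem{Nui} J.~Nuiten, \emph{Lie algebroids in derived differential topology}, thesis, Utrecht, 2018.

\bibitem{Pri} J.~P.~Pridham, Presenting higher stacks as simplicial schemes, \emph{Adv. Math.} 238 (2013).

\bibitem{Rez} C.~Rezk, Classifying spaces for $1$-truncated compact Lie groups, \emph{Algebr. Geom. Topol.} 18 (2018).

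\bibitem{RW} C.~Rogers and J.~Wolfson, Lie's third theorem for Lie $\infty$-algebras, arXiv:2409.08957.

\bibitem{RZ} C.~Rogers and C.~Zhu, On the homotopy theory for Lie $\infty$-groupoids, with an application to integrating $L_\infty$-algebras, \emph{Algebr. Geom. Topol.} 20 (2020).

\bibitem{SS} H.~Sati and U.~Schreiber, Equivariant principal $\infty$-bundles, arXiv:2112.13654.

\bibitem{SP} C.~Schommer-Pries, Central extensions of smooth $2$-groups and a finite-dimensional string $2$-group, \emph{Geom. Topol.} 15 (2011).

\bibitem{Sch} U.~Schreiber, Differential cohomology in a cohesive $\infty$-topos, arXiv:1310.7930.

\bibitem{TZ} G.~Trentinaglia and C.~Zhu, Strictification of \'etale stacky Lie groups, \emph{Compos. Math.} 148 (2012).

\bibitem{Tu} J.-L.~Tu, Groupoid cohomology and extensions, \emph{Trans. Amer. Math. Soc.} 358 (2006).

\bibitem{TXL} J.-L.~Tu, P.~Xu and C.~Laurent-Gengoux, Twisted $K$-theory of differentiable stacks, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 37 (2004).

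\bibitem{Wei} A.~Weinstein, Linearization of regular proper groupoids, \emph{J. Inst. Math. Jussieu} 1 (2002).

\bibitem{Zhu} C.~Zhu, $n$-groupoids and stacky groupoids, \emph{Int. Math. Res. Not.} (2009), arXiv:0801.2057.

\bibitem{Zun} N.~T.~Zung, Proper groupoids and momentum maps: linearization, affinity, and convexity, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 39 (2006).

\end{thebibliography}

\end{document}
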